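\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\title{On projectivity of Galois groups of PAC substructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\id}{id}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

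\begin{document}

\begin{abstract}
\begin{enumerate}
\item
We give a short proof of Hoffmann's theorem that PAC substructures of a stable structure have projective absolute Galois groups. It applies the PAC property to a single formula, and it needs neither forking nor the Galois correspondence.

\item
The original proof starts from a non-algebraic stationary type over the substructure. Our proof covers every PAC substructure over which such a type exists.

\item
We show that such a type need not exist, and that the theorem is then false in general.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}
A substructure of a stable structure is \emph{pseudo-algebraically closed} (PAC) if it is existentially closed in its regular extensions. The notion comes from field theory, where one of the first things known about it was Ax's theorem that a perfect PAC field has projective absolute Galois group (\cite{Ax}, see also Theorem 11.6.2 in \cite{FrJa}). Hrushovski extended this to strongly minimal theories (Lemma 1.17 in \cite{Hru}). PAC substructures of stable structures were studied by Pillay and Polkowska (\cite{PilPol}), and Hoffmann, adapting Hrushovski's argument, obtained projectivity in this generality (Theorem 4.4 in \cite{Hoff}). Later work quotes his result (e.g.\ Section 7 in \cite{HoLee}), and we know of no other proof of it.

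Let $T$ be a complete stable theory, possibly many sorted, which eliminates quantifiers and imaginaries. Let $P$ be a small PAC substructure of a monster model of $T$, with absolute Galois group $\CG(P)$. The main result of this paper, Theorem \ref{main}, says that $\CG(P)$ is projective provided that
\begin{enumerate}
\item[(R)] $P$ has a regular extension other than $P$ itself.
\end{enumerate}
Condition (R) only says that $P$ is not PAC vacuously. It does not appear in the statement of Theorem 4.4 in \cite{Hoff}, but it is used in the proof. That proof picks a non-algebraic stationary type over $P$, and (R) is equivalent to the existence of such a type (Proposition \ref{equiv}). Fact 2.13 in \cite{Hoff}, quoted from \cite{HoffDyn}, asserts that the type always exists. This is not so: in Example \ref{counter}, $P$ is PAC, (R) fails, and $\CG(P)\cong(\Zz/2\Zz)^{\omega}$ is not projective. Thus Theorem \ref{main} covers every $P$ to which the original proof applies, and the statement without (R) is false. Condition (R) holds whenever some sort of $P$ is infinite, and it holds for all $P$ if $T$ is $\omega$-stable.

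To solve an embedding problem $\CG(P)\to A\leftarrow B$, we write down one definable family of finite sets $F_x$, such that any $P$-definable member gives a solution. One member is definable over a regular extension of $P$, so the PAC property produces a member definable over $P$. The two proofs compare as follows.

\begin{center}
\small
\begin{tabular}{r|l|l}
task & in \cite{Hoff} & here \\ \hline
encoding $\CG(P)\to A$ & Galois correspondence & continuity \\ \hline
building a regular & forking calculus for regular & Ramsey's theorem and \\
extension & extensions, Artin's theorem & the code of a finite set \\ \hline
returning to $P$ & saturated extension of a pair, & one formula \\
 & transfer of a finite Galois group &
\end{tabular}
\end{center}

Several ingredients are borrowed. Letting $B$ permute an indiscernible set is taken from \cite{Hoff}; it is the analogue of the classical action of $B$ on a set of variables. The family $(F_x)$ is a model-theoretic form of twisting a Galois cover, also known as the field crossing argument (see \cite{DeLe} and \cite{DuRe}). Over fields, solvability of a finite embedding problem is known to be an existential condition (Observation 5.3 in \cite{Koe}). Coding a finite set in order to get a stationary type is a device from Proposition 3.9 in \cite{PilPol}, reproduced in Lemma 4.5 in \cite{Hoff}. What we contribute is the direct argument which combines these ideas, and the counterexample.

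Section \ref{sec.basics} fixes the definitions. The proof consists of Lemmas \ref{reg} and \ref{sym} and Subsection \ref{sub.main}. Subsection \ref{sub.R}, which the proof does not use, discusses condition (R).

\section{Basics}\label{sec.basics}
\subsection{Preliminaries and conventions}
Throughout, $T$ is a complete \textbf{stable} $\CL$-theory with infinite models, which has \textbf{quantifier elimination} and \textbf{elimination of imaginaries}. We work in a $\kappa$-saturated and strongly $\kappa$-homogeneous model $\FC$ of $T$, where $\kappa>|T|$, and ``small'' means ``of size less than $\kappa$''. The letter $P$ denotes a small substructure of $\FC$, and $\bar{P}:=\acl(P)$. The elements of $P$ of sort $S$ form the set $S(P)$. Tuples are finite. Statements labelled ``Fact'' are textbook material; no result on PAC structures is used without proof.

\subsection{Standard definitions and facts}
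The first three notions below are those of \cite{Hoff}.

\begin{definition}
\begin{enumerate}
\item A small substructure $N\supseteq P$ is a \emph{regular extension} of $P$ if $\dcl(N)\cap\bar{P}=\dcl(P)$. It is \emph{proper} if $N\neq P$.
\item $P$ is \emph{PAC} if it is existentially closed in each of its regular extensions.
\item The \emph{absolute Galois group} of $P$ is $\CG(P):=\aut(\bar{P}/P)$, with the topology of pointwise convergence.
\item A profinite group $G$ is \emph{projective} if for all epimorphisms $\rho:G\to A$ and $\alpha:B\to A$, with $A$, $B$ finite and $\rho$ continuous, there is a continuous homomorphism $\gamma:G\to B$ with $\alpha\gamma=\rho$.
\end{enumerate}
\end{definition}

By quantifier elimination, the elements of $\CG(P)$ are exactly the restrictions to $\bar{P}$ of the elements of $\aut(\FC/P)$. By elimination of imaginaries, every finite set $F$ of tuples has a \emph{code}, that is, a tuple $c$ fixed by exactly those automorphisms which fix $F$ setwise.

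\begin{fact}[Section 6.1 in \cite{TZ}]\label{inv}
Let $E$ be small. A definable set which is invariant under $\aut(\FC/E)$ is definable over $E$. In particular, an element fixed by $\aut(\FC/E)$ lies in $\dcl(E)$.
\end{fact}

\begin{fact}[Ramsey's theorem and compactness, Lemma 5.1.3 in \cite{TZ}]\label{ramsey}
Let $E$ be small and let $(e_n)_{n<\omega}$ be a sequence in one sort. There is an $E$-indiscernible sequence $(b_n)_{n<\omega}$ whose increasing tuples satisfy every formula over $E$ which holds of all increasing tuples from $(e_n)_{n<\omega}$.
\end{fact}

\begin{fact}[Lemma 9.1.1 in \cite{TZ}]\label{set}
In a stable theory, an infinite $E$-indiscernible sequence is an $E$-indiscernible set: permuting its terms does not change its type over $E$.
\end{fact}

We will recognize regular extensions in the following way.

\begin{lemma}\label{reg}
If every $\sigma\in\CG(P)$ extends to an automorphism of $\FC$ fixing the tuple $c$, then $\dcl(Pc)$ is a regular extension of $P$.
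\end{lemma}

\begin{proof}
An element of $\dcl(Pc)\cap\bar{P}$ is fixed by every $\sigma\in\CG(P)$, so it lies in $\dcl(P)$ by Fact \ref{inv}.
\end{proof}

\section{Permutations over algebraic closure}
The next lemma is the only place where the proof of Theorem \ref{main} needs stability.

\begin{lemma}\label{sym}
Assume that $S(P)$ is infinite and that $I$ is a finite set. There are pairwise distinct elements $(b_i)_{i\in I}$ of sort $S$ such that, for every $\sigma\in\CG(P)$ and every permutation $\pi$ of $I$, some automorphism of $\FC$ extends $\sigma$ and sends each $b_i$ to $b_{\pi(i)}$.
\end{lemma}

\begin{proof}
Apply Fact \ref{ramsey}, with $E=\bar{P}$, to a sequence of distinct elements of $S(P)$. Along that sequence we have $x_0\neq x_1$, and we also have
$$\varphi(\bar{x},d)\leftrightarrow\varphi\big(\bar{x},\sigma(d)\big)$$
for all $\CL$-formulas $\varphi$, tuples $d$ from $\bar{P}$ and $\sigma\in\CG(P)$, because $\sigma$ is elementary and fixes $P$. So the same holds along the resulting indiscernible sequence. Take $|I|$ of its terms and index them by $I$. Then
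$$\models\varphi\big((b_i)_i,d\big)\iff\;\models\varphi\big((b_i)_i,\sigma(d)\big)\iff\;\models\varphi\big((b_{\pi(i)})_i,\sigma(d)\big),$$
where the second equivalence is Fact \ref{set}. Hence $\sigma$ together with $b_i\mapsto b_{\pi(i)}$ is an elementary map, and it extends to an automorphism of $\FC$.
\end{proof}

\section{Projectivity}
\subsection{Solving embedding problems}\label{sub.main}

\begin{theorem}\label{main}
If $P$ is PAC and has a proper regular extension, then $\CG(P)$ is projective.
\end{theorem}

\begin{proof}
Let $S$ be the sort of a new element of a proper regular extension. Then $S(P)$ is infinite, since otherwise $\exists y\bigwedge_{e\in S(P)}y\neq e$ would hold in the extension and fail in $P$.

Let $\rho$ and $\alpha$ be epimorphisms as below, with $A$, $B$ finite and $\rho$ continuous. We look for $\gamma$.
$$\xymatrixcolsep{4pc}\xymatrix{ & \CG(P)\ar@{->>}[d]^-{\rho}\ar@{-->}[dl]_-{\gamma}\\ B\ar@{->>}[r]_-{\alpha} & A}$$

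\step{The sets $F_x$}
By continuity, there is a tuple $a$ from $\bar{P}$ such that $\rho(\sigma)$ depends only on $\sigma(a)$. Let $X$ be the set of all tuples $x=(x_h)_{h\in B}$ of pairwise distinct elements of $S(\FC)$. The group $B$ acts on $X$ from the right by $(xg)_h:=x_{gh}$. This action is free and commutes with $\aut(\FC)$. For $x\in X$ consider the finite set
$$F_x:=\big\{\,(\sigma(a),\,xg)\;\big|\;\sigma\in\CG(P),\;g\in B,\;\rho(\sigma)=\alpha(g)\,\big\}.$$
Let $f\in\aut(\FC/P)$, and choose any $k\in B$ with $\alpha(k)=\rho(f|_{\bar{P}})$. The map $(\sigma,g)\mapsto(f\sigma,kg)$ permutes the pairs satisfying $\rho(\sigma)=\alpha(g)$, and $f(xg)=\big(f(x)k^{-1}\big)(kg)$. Therefore
\begin{equation}\tag{$\ast$}
f(F_x)=F_{f(x)k^{-1}}.
\end{equation}

\step{Some $F_b$ is coded in a regular extension}
Let $b\in X$ be given by Lemma \ref{sym} for $I=B$, and let $c$ be a code of $F_b$. Given $\sigma\in\CG(P)$, choose $k\in B$ with $\alpha(k)=\rho(\sigma)$. By Lemma \ref{sym}, some automorphism $f$ extends $\sigma$ and satisfies $f(b)=bk$. By $(\ast)$ we have $f(F_b)=F_b$, that is, $f(c)=c$. By Lemma \ref{reg}, $\dcl(Pc)$ is a regular extension of $P$.

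\step{Some $F_x$ is definable over $P$}
Write $F_b=\varphi(\FC,c)$ with $\varphi$ an $\CL$-formula, and put
$$D:=\{\,z\;|\;\varphi(\FC,z)=F_x\text{ for some }x\in X\,\}.$$
This set is definable over the finitely many conjugates of $a$, and by $(\ast)$ it is invariant under $\aut(\FC/P)$. By Fact \ref{inv} and quantifier elimination, it is defined by a quantifier-free formula over $P$. Since $c\in D$ and $P$ is existentially closed in $\dcl(Pc)$, the set $D$ contains a tuple from $P$. Thus $F_x$ is definable over $P$ for some $x\in X$.

\step{Reading off $\gamma$}
This $F_x$ is finite, definable over $P$, and contains $(a,x)$. So $x$ is a tuple from $\bar{P}$, and $(\sigma(a),\sigma(x))\in F_x$ for every $\sigma\in\CG(P)$. By the definition of $F_x$ and the choice of $a$, there is $\gamma(\sigma)\in B$ with
$$\sigma(x)=x\gamma(\sigma)\qquad\text{and}\qquad\alpha\big(\gamma(\sigma)\big)=\rho(\sigma).$$
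The action is free, so $\gamma(\sigma)$ is determined by $\sigma(x)$, and hence $\gamma$ is continuous. Finally,
$$x\gamma(\sigma\tau)=\sigma\big(x\gamma(\tau)\big)=\sigma(x)\gamma(\tau)=x\gamma(\sigma)\gamma(\tau),$$
so $\gamma$ is a homomorphism.
\end{proof}

\begin{remark}
Elimination of imaginaries was used only to code $F_b$. Hence Theorem \ref{main} holds in every stable theory which eliminates quantifiers and codes finite sets of tuples.
\end{remark}

\subsection{PAC without proper regular extensions}\label{sub.R}
We first compare (R) with the assumption used in \cite{Hoff}. Here we need two standard facts about forking: every extension to $\bar{P}$ of a type over $P$ is non-forking, and types over $\bar{P}$ are stationary (Chapter 8 in \cite{TZ}). Types are in finitely many variables.

\begin{prop}\label{equiv}
If $P$ is PAC, then the following are equivalent.
\begin{enumerate}
\item $P$ has a proper regular extension.
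\item Some sort of $P$ is infinite.
\item There is a non-algebraic stationary type over $P$.
\item Some non-algebraic type over $P$ has only finitely many extensions to $\bar{P}$.
\end{enumerate}
In particular, all of them hold if $T$ is $\omega$-stable.
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2) is the first paragraph of the proof of Theorem \ref{main}.

(2)$\Rightarrow$(3). Take $b_1,b_2$ from Lemma \ref{sym} for $I=\{1,2\}$. An automorphism fixing $\bar{P}$ moves $b_1$, so $b_1\notin\bar{P}$. Taking $\pi=\id$, we see that $\CG(P)$ fixes $\tp(b_1/\bar{P})$. The extensions of $\tp(b_1/P)$ to $\bar{P}$ are conjugate under $\CG(P)$, so there is only one, and $\tp(b_1/P)$ is stationary.

(3)$\Rightarrow$(4) is immediate.

(4)$\Rightarrow$(1). We use the device from \cite{PilPol}. Let $p_1,\ldots,p_n$ be the extensions, let $d_1\models p_1,\ldots,d_n\models p_n$ be independent over $\bar{P}$, and let $c$ code $\{d_1,\ldots,d_n\}$. Each $\sigma\in\CG(P)$ permutes the types $p_i$. By stationarity, the type over $\bar{P}$ of an independent tuple is determined by the types of its entries. Hence $\sigma$ extends to an automorphism which permutes the $d_i$, and so fixes $c$. By Lemma \ref{reg}, $\dcl(Pc)$ is a regular extension. It is proper because $d_1\in\acl(c)$ is not algebraic over $P$.

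In an $\omega$-stable theory every type has finite multiplicity, which gives (4).
\end{proof}

Now we show that (R) cannot be removed from Theorem \ref{main}. The Galois group below also occurs in Example 4.3 in \cite{Hoff}, but for a theory without elimination of imaginaries. Our theory satisfies all the assumptions of Theorem 4.4 in \cite{Hoff}.

\begin{example}\label{counter}
Consider the classical theory of cross-cutting equivalence relations $E_n$, $n<\omega$. Each $E_n$ has two classes, and any choice of one class for each of $E_0,\ldots,E_n$ has non-empty intersection. This theory is complete and superstable, and it eliminates quantifiers. Let $M$ be its monster model, with $\kappa>2^{\aleph_0}$. Let $\FC$ be the Morleyisation of $M^{\mathrm{eq}}$, and let $P:=\dcl(\emptyset)$. We show that \emph{$P$ is PAC and $\CG(P)$ is not projective}.

Put $V:=(\Zz/2\Zz)^{\omega}$ and define a homomorphism $t:\aut(\FC)\to V$ by letting $t(f)_n=1$ if and only if $f$ swaps the two $E_n$-classes. Call the classes of $\bigcap_n E_n$ \emph{blocks}. All elements of $M$ have the same type, so by saturation and homogeneity $t$ is onto. Through $t$, the group $V$ acts simply transitively on the set of blocks. The kernel $K$ of $t$ consists of all permutations of $M$ which preserve every block. For $e\in\FC$ put $V_e:=t\big(\aut(\FC/e)\big)$.

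\medskip\noindent
\textbf{Claim:} If $V_e$ is infinite, then $K$ fixes $e$.

\noindent
\textit{Proof of the claim:} Choose a finite $Y\subseteq M$ with $e\in\dcl(Y)$. Then $e\in\dcl(f(Y))$ for every $f\in\aut(\FC/e)$. As $V_e$ is infinite and acts freely on the blocks, any given block is disjoint from one of these sets $f(Y)$. So $e$ is fixed by every transposition of two elements of the same block. Each element of $K$ agrees on $Y$ with a product of such transpositions, and the claim follows.

\step{$P$ is PAC}
Let $e$ belong to a regular extension of $P$, and suppose that $V_e$ is finite. By the pigeonhole principle, there are $i\neq j$ such that $v_i=v_j$ for all $v\in V_e$. The equivalence relation $E_i(x,y)\leftrightarrow E_j(x,y)$ has two classes, and $f$ swaps them if and only if $t(f)_i\neq t(f)_j$. These classes therefore lie in $\dcl(e)\cap\bar{P}$ but not in $P$, which contradicts regularity.

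So $V_e$ is infinite. By the claim, $e$ has at most $|V|=2^{\aleph_0}<\kappa$ conjugates, hence $e\in\bar{P}$, and regularity gives $e\in P$. Thus the only regular extension of $P$ is $P$, and $P$ is PAC.

\step{$\CG(P)$ is not projective}
If $e\in\bar{P}$, then $V_e$ has finite index in $V$, so $K$ fixes $e$ by the claim. Conversely, an automorphism fixing $\bar{P}$ fixes all $E_n$-classes, so it lies in $K$. Hence $t$ induces a continuous isomorphism $\CG(P)\to V$. The projection of $V$ onto its first coordinate does not lift along $\Zz/4\Zz\to\Zz/2\Zz$, because $V$ has exponent $2$.

\medskip
By Proposition \ref{equiv}, there is no non-algebraic stationary type over $P$. So the example contradicts both Fact 2.13 and the literal statement of Theorem 4.4 in \cite{Hoff}.
\end{example}

\begin{remark}
The home sort of $P$ in Example \ref{counter} is empty, but this is inessential. Add to $M$ one new point, named by a constant and $E_n$-related only to itself. Then every sort of $\dcl(\emptyset)$ in $M^{\mathrm{eq}}$ is non-empty, and the same argument applies, with classes, blocks and the set $Y$ taken among the old points.
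\end{remark}

Example \ref{counter} has infinitely many sorts, as the setting of \cite{Hoff} allows. If $T$ is one sorted, then (R) says exactly that $P$ is infinite. We have not decided whether it can fail in that case.

\begin{question}
Can a one sorted stable theory with elimination of quantifiers and imaginaries have a finite PAC substructure? If so, must its absolute Galois group be projective?
\end{question}

\end{document}
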